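\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bun}{Bun}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\bA}{\overline{\mathbb{A}}}
\newcommand{\bO}{\overline{\mathcal{O}}}
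\newcommand{\bC}{\overline{C}}
\newcommand{\bF}{\overline{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fU}{\mathfrak{U}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Hecke-finite functions for $\PGL_3$]{Hecke-finite functions for $\PGL_3$ over square-zero extensions of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a square-zero extension of a curve of genus $g$ over a finite field by a line bundle of degree zero. For $G=\PGL_3$ in characteristic greater than $3$, Wong proved that the unramified Hecke-finite functions on $\bun_G(C)$ are cuspidal, form a finite-dimensional space, and are supported over bundles whose Harder-Narasimhan slopes differ by at most $3(2g-2)$. We give a short proof that needs neither Mackey theory nor the classification of adjoint orbits. It rests on one Hecke operator, a vanishing criterion for Fourier coefficients of cuspidal functions, and a degree estimate for Higgs bundles of rank three. The proof works in every characteristic, lowers the bound to $2(2g-2)$, and shows that unramified cuspidal functions are, conversely, Hecke-finite.
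\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
One approach to automorphic functions for a curve over a nonarchimedean local field is to reduce a smooth model of the curve modulo powers of the maximal ideal (see \cite{BK} and \cite{BKPW}). The first reduction is a curve over a finite field, where the theory is classical. The second is a square-zero extension of such a curve. Here the local groups are no longer reductive groups over fields, and the spherical Hecke algebra is noncommutative.

Braverman, Kazhdan and Polishchuk \cite{BKP} developed the theory in this setting and treated $G=\PGL_2$. Wong \cite{W} then treated $G=\PGL_3$ by analyzing the summand of the automorphic representation attached to each adjoint orbit. Our aim is to prove the main theorem of \cite{W} without that analysis.

\subsection{Main conjectures and results}
Let $\bC$ be a smooth projective geometrically connected curve of genus $g$ over a finite field $k$. As in \cite{W}, let $C$ be a scheme with reduction $\bC$ whose nilradical $\N$ has square zero and is a line bundle of degree zero on $\bC$. Write $F$, $\A$ and $\cO$ for the generic stalk, the adeles and the integral adeles of $C$.

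Let $G=\PGL_n$. An \emph{unramified function} is a finitely supported complex-valued function on
$$\bun_G(C)=G(F)\backslash G(\A)/G(\cO).$$
The Hecke algebra $\Hk=\mathbb{C}_c(G(\cO)\backslash G(\A)/G(\cO))$ acts on these functions by right convolution. For a standard parabolic subgroup $P$ with unipotent radical $U_P$, the constant term of $f$ is
$$CT_Pf(x)=\int_{U_P(F)\backslash U_P(\A)}f(ux)\,du.$$

\begin{defn}
An unramified function $f$ is \emph{cuspidal} if $CT_Pf$ vanishes for every standard parabolic $P\neq G$. It is \emph{Hecke-finite} if $\dim\Hk\cdot f<\infty$. The spaces of such functions are denoted by $\cS_{cusp}$ and $\cS_{HF}$, respectively.
\end{defn}

\subsubsection{The conjectures of Braverman, Kazhdan and Polishchuk}
For $\PGL_n$, the conjectures of \cite{BK} and \cite{BKP} take the following form (see \cite[Conjecture 1.3]{W}).

\begin{conj}\label{conj}
The spaces $\cS_{HF}$ and $\cS_{cusp}$ coincide and are finite-dimensional.
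\end{conj}

\subsubsection{Supports and the Harder-Narasimhan stratification}
A point of $\bun_G(\bC)$ is a vector bundle $E$ of rank $n$, taken up to twisting by line bundles. Let $\mu_1\geq\dots\geq\mu_n$ be its Harder-Narasimhan slopes, listed with multiplicity. Following \cite{W}, we put
$$\fU_c=\{E\in\bun_G(\bC)\mid\mu_1-\mu_n\leq c(2g-2)\}.$$
Let $r:\bun_G(C)\to\bun_G(\bC)$ be the reduction map. Let $S_h$ (resp.\ $S_c$) be the set of points of $\bun_G(C)$ at which some Hecke-finite (resp.\ cuspidal) function is nonzero.

\subsubsection{Main results}
Wong's theorem \cite[Theorem 1.7]{W} states that for $G=\PGL_3$ and $\operatorname{char}k>3$, the space $\cS_{HF}$ is finite-dimensional, $\cS_{HF}\subset\cS_{cusp}$, and $S_h\subset r^{-1}(\fU_3)$. We prove it in the following stronger form.

\begin{thm}\label{main}
Let $G=\PGL_3$, and let $k$ have any characteristic.
\begin{enumerate}
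\item The space $\cS_{HF}$ is finite-dimensional.
\item An unramified function is Hecke-finite if and only if it is cuspidal.
\item We have $S_h=S_c\subset r^{-1}(\fU_2)\subset r^{-1}(\fU_3)$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for $\PGL_3$.
\end{thm}

\begin{rem}
In \cite[Remarks 1.10(2)]{W} the constant $3$ is said to be optimal. Part (3) shows that it is not. The conditions found there for the subregular orbit are in fact consistent with our bound. For $n=3$, conditions (6.4) and (6.5) of \cite{W} bound by $2g-2$ the three cyclic differences of the degrees of the entries of $\diag(1,a,t_1^{-1})$. These differences add up to zero, so each has absolute value at most $2(2g-2)$.
\end{rem}

\subsection{Summary of the proof}
Let $L=\omega_{\bC}\otimes\N^{-1}$, a line bundle of degree $2g-2$. A \emph{Higgs field} on a vector bundle $E$ over $\bC$ is a map $\eta:E\to E\otimes L$. If a subbundle $W\subset E$ is $\eta$-invariant, let
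$$\sHom_\eta(E/W,W)\subset\sHom(E/W,W)$$
be the subbundle of homomorphisms commuting with the induced Higgs fields.

\begin{defn}
An $\eta$-invariant subbundle $0\neq W\subsetneq E$ is \emph{$\eta$-acyclic} if
$$H^1(\bC,\sHom_\eta(E/W,W))=0.$$
\end{defn}

The restriction of an unramified function to the fiber of $r$ over $E$ has a finite Fourier expansion indexed by the Higgs fields on $E$. The proof has three steps, and the first two hold for every $n$.
\begin{enumerate}
\item Hecke-finite functions are cuspidal (Proposition \ref{hfcusp}). To see this, we apply a single Hecke operator next to the deepest point of the cusp at which a constant term is nonzero.
\item The Fourier coefficient of a cuspidal function at $(E,\eta)$ vanishes if $E$ has an $\eta$-acyclic subbundle (Proposition \ref{vanishing}).
\item In rank three, such a subbundle exists for every $\eta$ once $\mu_1-\mu_3>2(2g-2)$ (Proposition \ref{rank3}).
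\end{enumerate}

\subsection{Relation to earlier work}
The proof in \cite{W} treats the zero, elliptic, nonelliptic semisimple, mixed, regular nilpotent and subregular nilpotent orbits separately. It uses a global Mackey theory and the automorphic representations of the centralizers, one of which involves a Heisenberg group. For the zero orbit it uses the classical theory on $\bC$. We use none of these results. Our inputs are the standard facts listed in Section \ref{facts}.

Several of the ideas below come from earlier work.
\begin{itemize}
\item For reduced curves, step (1) is due to V.~Lafforgue \cite{Laf}. He combines the Satake isomorphism with the fact that the support of a constant term is bounded on one side. We keep the second ingredient and replace the first by the usual factorization of the big cell, which is also used over the dual numbers in \cite[Section 2.2]{KY}.
\item The Fourier expansion and its interpretation by Higgs fields are due to Braverman, Kazhdan and Polishchuk (\cite[Section 3]{BKP} and \cite[Section 2]{KP}).
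\item Step (2) adapts Harder's argument \cite{H2} for the vanishing of cusp forms at very unstable bundles. The centralizer of $\eta$ in a unipotent radical already appears in \cite[Lemma 6.6]{BKP} and in \cite[Lemma 5.7 and Proposition 6.2]{W}. There it is used to prove cuspidality, while we use it to draw a consequence from cuspidality.
\item Step (3) starts from the observation, familiar from Nitsure's work \cite{N}, that a Higgs field preserves each step of the Harder-Narasimhan filtration at which the slope drops by more than $\deg L$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{setup} contains the notation and the standard facts we need. Section \ref{sechf} carries out step (1), and Section \ref{sechiggs} carries out steps (2) and (3). Theorem \ref{main} is deduced in Section \ref{secproof}.

\section{Automorphic functions and vector bundles}\label{setup}
In this section, we set up the dictionary between adelic matrices and vector bundles on $\bC$.

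\subsection{Square-zero extension}
We use the following notation.
\begin{itemize}
\item For a closed point $p$, the ring $\cO_p$ is the completed local ring of $C$, and $F_p$ is its total ring of fractions. Thus $\cO=\prod_p\cO_p$, and $\A$ is the restricted product of the $F_p$.
\item The corresponding rings for $\bC$ are $\bO_p$, $\bF_p$, $\bO$ and $\bA$. The function field of $\bC$ is $\bF$, its canonical bundle is $\omega$, and the valuation at $p$ is $v_p$. A bar over an element denotes its reduction modulo $\N$.
\item For a vector bundle $M$ on $\bC$, we write $M(\bF)$, $M(\bA)$ and $M(\bO)$ for its rational, adelic and integral adelic sections.
\item Invariant measures on compact groups and compact quotients have total mass one.
\end{itemize}
The maps $F\to\bF$, $\A\to\bA$ and $\cO\to\bO$ are surjective, with square-zero kernels $\N(\bF)$, $\N(\bA)$ and $\N(\bO)$. In particular, every lift of an invertible matrix is invertible.

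\subsection{Standard facts}\label{facts}
Let $M$ be a vector bundle on $\bC$, and fix a nontrivial additive character $\psi$ of $k$.
\begin{enumerate}
\item[(F1)] The subgroup $M(\bF)\subset M(\bA)$ is discrete and cocompact, and
$$H^1(\bC,M)=M(\bA)/(M(\bF)+M(\bO)).$$
Taking $M=\cO_{\bC}$ and $M=\N$, we see that $F$ is discrete and cocompact in $\A$.
\item[(F2)] The pairing $\psi(\sum_p\Res_p\langle\cdot,\cdot\rangle)$ identifies $(M^\vee\otimes\omega)(\bA)$ with the Pontryagin dual of $M(\bA)$. The annihilators of $M(\bF)$ and $M(\bO)$ are $(M^\vee\otimes\omega)(\bF)$ and $(M^\vee\otimes\omega)(\bO)$. In particular, $H^1(\bC,M)$ is dual to $\Hom(M,\omega)$.
\item[(F3)] There are finitely many isomorphism classes of vector bundles on $\bC$ with a given rank, a given degree and a given upper bound on $\mu_1$.
\item[(F4)] A finite regular complex Borel measure on a locally compact abelian group is zero if its Fourier transform is zero.
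\end{enumerate}
See \cite[Chapters IV and VI]{We} for (F1) and (F2), \cite{H1} and \cite{HN} for (F3), and \cite[Section 1.3]{R} for (F4). We also use the Iwasawa decomposition of $\GL_n(\bA)$, and the fact that for $g=0$ we have $\bC\simeq\mathbb{P}^1$ and every vector bundle is a sum of line bundles.

\subsection{Groups, bundles and constant terms}
The rings $F$, $F_p$ and $\cO_p$ are local, so points of $\PGL_n$ over them lift to $\GL_n$. We therefore regard unramified functions as functions on $\GL_n(\A)$ that are invariant under the scalars $\A^*$, left invariant under $\GL_n(F)$, and right invariant under
$$K=\GL_n(\cO)=\prod_pK_p,\qquad K_p=\GL_n(\cO_p).$$
For $x\in\GL_n(\A)$, let $E_x$ be the vector bundle on $\bC$ with generic fiber $\bF^n$ and lattice $\bar x_p\bO_p^n$ at each $p$. The map $r$ sends the class of $x$ to the class of $E_x$.

For $0<m<n$, let $P\subset\GL_n$ be the block upper triangular subgroup of type $(m,n-m)$. Its unipotent radical is the commutative group $U=1+\fu$, where $\fu$ consists of the matrices supported in the upper right block. Let $W_x\subset E_x$ be the subbundle whose generic fiber is spanned by the first $m$ basis vectors.

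The constant term along any proper standard parabolic is an integral of the constant term along a maximal one containing it. Hence cuspidality can be tested on these subgroups $P$.

\section{Cuspidality of Hecke-finite functions}\label{sechf}
In this section, $n$ is arbitrary. We first introduce a function that measures how deep a point lies in the cusp attached to $P$, and then maximize it.

\subsection{Depth}
Fix $m$, and define the \emph{depth} of $x\in\GL_n(\A)$ to be the integer
$$\delta(x)=n\deg W_x-m\deg E_x=(n-m)\deg E_x-n\deg(E_x/W_x).$$
Let $w_p(x)$ be the least valuation of a maximal minor of the last $n-m$ rows of $\bar x_p$. These minors generate the lattice of $\det(E_x/W_x)$ at $p$, so
\begin{equation}\label{depth}
\delta(x)=\sum_p\bigl(n\,w_p(x)-(n-m)\,v_p(\det\bar x_p)\bigr)\deg p.
\end{equation}

\begin{lem}\label{depthlem}
The depth has the following properties.
\begin{enumerate}
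\item It is invariant under $\A^*$, left invariant under $U(\A)$ and right invariant under $K$.
\item It is bounded above on the preimage of any finite subset of $\bun_G(C)$.
\item Let $t\in\cO_p$ lift a uniformizer, and let $a=\diag(t^{-1}I_m,I_{n-m})\in\GL_n(F_p)$. Let $K_p^\circ\subset K_p$ be the nonempty open set of matrices whose lower right block is invertible over $\cO_p$. Then $\delta(a)>0$, and
$$aha^{-1}\in U(F_p)K_p\ \text{ for }h\in K_p^\circ,\qquad\delta(aha^{-1})>0\ \text{ for }h\in K_p\setminus K_p^\circ.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) A scalar twists $E_x$ and $W_x$ by the same line bundle, and right multiplication by $K$ does not change them. Left multiplication by $U(\A)$ changes neither the determinant nor the last $n-m$ rows.

(2) For $\gamma\in\GL_n(F)$ we have $E_{\gamma x}\simeq E_x$, and so $\deg W_{\gamma x}\leq m\mu_1(E_x)$. Together with (1), this bounds $\delta$ on $\A^*\GL_n(F)xK$.

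(3) Formula \eqref{depth} gives $\delta(a)=m(n-m)\deg p$. Write $h=(h_{ij})$ in blocks, so that
$$aha^{-1}=\begin{pmatrix}h_{11}&t^{-1}h_{12}\\ th_{21}&h_{22}\end{pmatrix}.$$
The determinant of this matrix lies in $\cO_p^*$. If $h\in K_p^\circ$, then
$$aha^{-1}=\begin{pmatrix}1&t^{-1}h_{12}h_{22}^{-1}\\0&1\end{pmatrix}\begin{pmatrix}h_{11}-h_{12}h_{22}^{-1}h_{21}&0\\ th_{21}&h_{22}\end{pmatrix}\in U(F_p)K_p.$$
If $h\notin K_p^\circ$, then the rows of $(th_{21}\ \ h_{22})$ are integral and are linearly dependent modulo the maximal ideal of $\cO_p$. Hence $w_p(aha^{-1})>0$, and \eqref{depth} gives $\delta(aha^{-1})>0$.
\end{proof}

\subsection{The deepest nonzero constant term}

\begin{prop}\label{hfcusp}
For $G=\PGL_n$, every unramified Hecke-finite function is cuspidal.
\end{prop}

\begin{proof}
Let $f$ be Hecke-finite and put $V=\Hk\cdot f$. Suppose that $CT_Pf\neq0$ for some $m$. Then
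$$\Sigma=\{x\in\GL_n(\A)\mid CT_P\varphi(x)\neq0\text{ for some }\varphi\in V\}$$
is nonempty. Since $V$ is finite-dimensional, its elements are all supported in one finite subset of $\bun_G(C)$. If $x\in\Sigma$, then $ux$ lies over this subset for some $u\in U(\A)$. By Lemma \ref{depthlem}(1) and (2), the depth is bounded above on $\Sigma$.

Choose $x\in\Sigma$ of maximal depth, and $\varphi\in V$ with $CT_P\varphi(x)\neq0$. Choose a point $p$ with $x_p\in K_p$. After multiplying $x$ on the right by an element of $K_p$, we may assume that $x_p=1$. Then every $y\in\GL_n(F_p)$ commutes with $x$ and satisfies $\delta(xy)=\delta(x)+\delta(y)$.

Take $a$ as in Lemma \ref{depthlem}(3), and set
$$\varphi'(y)=\int_{K_p}\varphi(yha^{-1})\,dh.$$
Up to a positive factor, this is the image of $\varphi$ under the Hecke operator of the double coset $Ka^{-1}K$, so $\varphi'\in V$. Since $\delta(xa)>\delta(x)$, we have $xa\notin\Sigma$, and therefore
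$$0=CT_P\varphi'(xa)=\int_{K_p}CT_P\varphi(xaha^{-1})\,dh.$$
For $h\notin K_p^\circ$ the integrand vanishes, because $\delta(xaha^{-1})>\delta(x)$. For $h\in K_p^\circ$ it equals $CT_P\varphi(x)$, because $xaha^{-1}\in U(F_p)xK_p$. Thus $\vol(K_p^\circ)\,CT_P\varphi(x)=0$, which is a contradiction.
\end{proof}

\section{Cuspidal functions and Higgs bundles}\label{sechiggs}
In this section, we find Higgs bundles at which the Fourier coefficients of all cuspidal functions vanish. The rank $n$ is arbitrary until Section \ref{secrank3}.

\subsection{Fourier coefficients}
Put $\fn=\mathfrak{gl}_n\otimes\N$ and $\fn^*=\mathfrak{gl}_n\otimes L$. The kernel of $\GL_n(\A)\to\GL_n(\bA)$ is the commutative group $1+\fn(\bA)$, and $y(1+X)y^{-1}=1+\bar yX\bar y^{-1}$ for $y\in\GL_n(\A)$ and $X\in\fn(\bA)$. By (F2), the characters of $\fn(\bA)$ are
$$\psi_\eta(X)=\psi\Bigl(\sum_p\Res_p\tr(\eta X)\Bigr),\qquad\eta\in\fn^*(\bA).$$
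For an unramified function $f$ and $\eta\in\fn^*(\bF)$, define
$$f_\eta(x)=\int_{\fn(\bA)/\fn(\bF)}f((1+X)x)\,\psi_\eta(-X)\,dX.$$

The function $X\mapsto f((1+X)x)$ is invariant under $\fn(\bF)$ and under $\bar x\fn(\bO)\bar x^{-1}$. By (F2), $f_\eta(x)$ vanishes unless $\bar x^{-1}\eta\bar x\in\fn^*(\bO)$, that is, unless $\eta$ is a Higgs field on $E_x$. Hence we have a finite expansion
\begin{equation}\label{expansion}
f((1+X)x)=\sum_{\eta\in\Hom(E_x,E_x\otimes L)}f_\eta(x)\,\psi_\eta(X).
\end{equation}
For $\gamma\in\GL_n(F)$, $X\in\fn(\bA)$ and $h\in K$, a change of variables gives
\begin{equation}\label{equivariance}
f_{\bar\gamma\eta\bar\gamma^{-1}}\bigl(\gamma(1+X)xh\bigr)=\psi_\eta(X)\,f_\eta(x).
\end{equation}

\subsection{A vanishing criterion}

\begin{prop}\label{vanishing}
Let $f$ be an unramified cuspidal function for $\PGL_n$, let $x\in\GL_n(\A)$, and let $\eta$ be a Higgs field on $E_x$. If $E_x$ has an $\eta$-acyclic subbundle $W$, then $f_\eta(x)=0$.
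\end{prop}

\begin{proof}
Let $m$ be the rank of $W$. By \eqref{equivariance}, we may translate by an element of $\GL_n(F)$ and assume that $W=W_x$. Then $\eta$ is block upper triangular. Lifting an Iwasawa decomposition of $\bar x$, we can write $x=(1+X)yh$ with $X\in\fn(\bA)$, $y\in P(\A)$ and $h\in K$. Since $E_x=E_y$, another application of \eqref{equivariance} lets us assume that $x\in P(\A)$.

Now $U_0=xU(\cO)x^{-1}$ is a compact open subgroup of $U(\A)$, and $U_0x\subset xK$. The group $U(\A)$ is commutative of finite exponent, and $U(F)U_0$ has finite index in it by (F1). Adjoining coset representatives to $U_0$, we obtain a compact open subgroup $U_1\supset U_0$ that surjects onto $U(F)\backslash U(\A)$. The constant term can then be computed as an integral over $U_1$. By cuspidality and \eqref{expansion}, for every $X\in\fn(\bA)$ we have
$$0=\int_{U_1}f(u(1+X)x)\,du=\sum_\xi\int_{U_1}f_\xi(ux)\,\psi_{\bar u^{-1}\xi\bar u}(X)\,du.$$
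Here $\xi$ runs over the Higgs fields on the finitely many bundles $E_{ux}$ with $u\in U_1/U_0$. They form a finite subset of $\fn^*(\bF)$ that contains $\eta$.

The right-hand side is the Fourier transform of the finite measure $\nu$ on $\fn^*(\bA)$ given by
$$\nu(B)=\sum_\xi\int_{U_1}f_\xi(ux)\,\mathbf{1}_B(\bar u^{-1}\xi\bar u)\,du.$$
So $\nu=0$ by (F4). We evaluate $\nu$ on the compact set $B=\{\bar u\eta\bar u^{-1}\mid u\in U_0\}$, and claim that
\begin{equation}\label{claim}
f_\xi(ux)=f_\eta(x)\quad\text{whenever }\bar u^{-1}\xi\bar u\in B.
\end{equation}
The pairs $(\xi,u)$ with $\xi=\eta$ and $u\in U_0$ satisfy this condition. Thus the claim gives $0=\nu(B)=c\,f_\eta(x)$ with $c\geq\vol(U_0)>0$, which proves the proposition.

To prove \eqref{claim}, note that multiplying $u$ by an element of $U_0$ does not change $f_\xi(ux)$. We may therefore assume that $\xi=\bar u\eta\bar u^{-1}$. Write $\bar u=1+b$ with $b\in\fu(\bA)$. Since $\eta$ is block upper triangular, we have $b\eta b=0$, and so
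$$[b,\eta]=\xi-\eta.$$
This is a system of linear equations for $b$ with coefficients in the field $\bF$. It has a solution over $\bA$, hence also over $\bF$. The adelic solutions of the homogeneous system form the group $\cZ(\bA)$, where $\cZ=\sHom_\eta(E_x/W_x,W_x)$. By assumption $H^1(\bC,\cZ)=0$, so $\cZ(\bA)=\cZ(\bF)+\cZ(\bO)$ by (F1). It follows that
$$b=b_1+b_0,\qquad b_1\in\fu(\bF),\quad b_0\in\cZ(\bO)\subset\bar x\fu(\bO)\bar x^{-1}.$$

Lift $1+b_1$ to $\gamma\in U(F)$, and lift $1+b_0$ to $u_0\in U_0$. Then $u=\gamma(1+Y)u_0$ for some $Y\in(\fu\otimes\N)(\bA)$, and $\xi=\eta+[b_1,\eta]=\bar\gamma\eta\bar\gamma^{-1}$. Since $u_0x\in xK$, formula \eqref{equivariance} gives $f_\xi(ux)=\psi_\eta(Y)f_\eta(x)$. Finally, $\eta Y$ is strictly upper triangular, so $\psi_\eta(Y)=1$. This proves \eqref{claim}.
\end{proof}

\subsection{Higgs bundles of rank three}\label{secrank3}

\begin{prop}\label{rank3}
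Let $E$ be a vector bundle of rank three on $\bC$ with $\mu_1-\mu_3>2(2g-2)$. Then $E$ has an $\eta$-acyclic subbundle for every Higgs field $\eta$.
\end{prop}

\begin{proof}
Put $\kappa=2g-2$. At least one of $\mu_1-\mu_2$ and $\mu_2-\mu_3$ exceeds $\kappa$. Passing to $E^\vee$ with the transposed Higgs field interchanges these two numbers. It also replaces each invariant subbundle $W$ by $(E/W)^\vee$ without changing the bundle $\sHom_\eta(E/W,W)$. So we may assume that
\begin{equation}\label{gaps}
\mu_2<\mu_1-\kappa,\qquad\mu_3<\mu_1-2\kappa.
\end{equation}

There is a line subbundle $\ell\subset E$ of degree $\mu_1$ such that $E'=E/\ell$ has slopes $\mu_2\geq\mu_3$. Indeed, if $g\geq1$, then $\mu_1>\mu_2$ and we take the first step of the Harder-Narasimhan filtration. If $g=0$, we take a line summand of the largest degree. Since $L$ and $\omega$ have degree $\kappa$, the first inequality in \eqref{gaps} gives
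\begin{equation}\label{nomaps}
\Hom(\ell,E'\otimes L)=0,\qquad\Hom(\ell,E'\otimes\omega)=0.
\end{equation}
Hence $\ell$ is $\eta$-invariant, and $\eta$ acts on it by a section $\lambda\in H^0(\bC,L)$. Subtracting $\lambda\cdot\mathrm{id}$ from $\eta$ changes neither the invariant subbundles nor the bundles $\sHom_\eta$. We may thus assume that $\eta|_\ell=0$.

If $\eta$ is not nilpotent, take $W=\ker\eta^3$, so that $\ell\subset W\subsetneq E$. At the generic point, $\eta$ is nilpotent on $W$ and invertible on $E/W$. Therefore $\sHom_\eta(E/W,W)=0$, and $W$ is $\eta$-acyclic.

If $\eta$ is nilpotent, we show that $\ell$ is $\eta$-acyclic. Let $\eta'$ be the induced Higgs field on $E'$. Then $\sHom_\eta(E',\ell)$ consists of the homomorphisms that kill the image of $\eta'$. If $\eta'=0$, this is all of $\sHom(E',\ell)$, whose $H^1$ vanishes by \eqref{nomaps} and (F2). Otherwise $I=\ker\eta'$ and $Q=E'/I$ are line bundles, and $\eta'$ factors through a nonzero map $Q\to I\otimes L$. Thus $\deg Q\leq\deg I+\kappa$, and \eqref{gaps} gives
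$$2\deg Q\leq\deg Q+\deg I+\kappa=\mu_2+\mu_3+\kappa<2\mu_1-2\kappa.$$
So $\sHom_\eta(E',\ell)=Q^{-1}\otimes\ell$ is a line bundle of degree greater than $2g-2$, and its $H^1$ vanishes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}
In this section, $G=\PGL_3$. We first bound the support of cuspidal functions and then deduce the theorem.

\subsection{Total support of cuspidal functions}
Let $f\in\cS_{cusp}$, and suppose that $E_x\notin\fU_2$. By Propositions \ref{rank3} and \ref{vanishing}, we have $f_\eta(x)=0$ for every Higgs field $\eta$ on $E_x$. Setting $X=0$ in \eqref{expansion} gives $f(x)=0$. Hence
\begin{equation}\label{support}
S_c\subset r^{-1}(\fU_2).
\end{equation}

\subsection{Finite-dimensionality}

\begin{proof}[Proof of Theorem \ref{main}]
After twisting by a line bundle, the degree of any bundle in $\fU_2$ lies in a fixed finite set, and then its slope $\mu_1$ is bounded. So $\fU_2$ is finite by (F3). The fiber of $r$ over $E_x$ consists of the classes of the elements $(1+X)x$ with $X\in\fn(\bA)$. Such a class depends only on the image of $X$ in
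$$\fn(\bA)/(\fn(\bF)+\bar x\fn(\bO)\bar x^{-1}),$$
which is a finite group by (F1). Thus $r^{-1}(\fU_2)$ is finite, and $\cS_{cusp}$ is finite-dimensional by \eqref{support}.

Constant terms commute with right translations, so $\cS_{cusp}$ is stable under $\Hk$. Being finite-dimensional, it is contained in $\cS_{HF}$. The opposite inclusion is Proposition \ref{hfcusp}. This proves (1) and (2).

By (2) and \eqref{support}, we have $S_h=S_c\subset r^{-1}(\fU_2)$. The inclusion $\fU_2\subset\fU_3$ is clear for $g\geq1$, and for $g=0$ both sets are empty. This proves (3).
\end{proof}

\end{document}
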